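\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{A Short Proof of Character Rigidity for Higman-Thompson Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dudko and Medynets that every finite factor representation of a Higman-Thompson group $F_{n,r}$ or $G_{n,r}$ is regular or scalar. It consists of two applications of one observation: the shortest element of a convex set does not change when the set is mapped isometrically into itself. The proof treats both families at once and also covers full groups of irreducible shifts of finite type.
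\end{abstract}

\section{Introduction}

This note gives a short proof of the classification of finite factor representations of the Higman-Thompson groups, which is due to Dudko and Medynets \cite{DM}. The groups are defined in Section \ref{Applications}; for background see \cite{Brown}, \cite{CFP}, and \cite{Higman}. The result reads as follows, with $G'$ denoting the commutator subgroup of $G$.\medskip

\noindent{\bf Theorem. }{\it Let $n\geq 2$ and $r\geq 1$, and let $G$ be $F_{n,r}$ or $G_{n,r}$. A finite factor representation $\pi$ of $G$ is either quasi-equivalent to the regular representation, or given by
$$\pi(g)=\rho(gG')\,\id$$
for some homomorphism $\rho:G/G'\to\mathbb T$.}\medskip

Equivalently, every indecomposable character of $G$ is the regular character or a homomorphism to the circle $\mathbb T$; see \cite[Chapter 11]{BH} for this correspondence. Consequences for the freeness of measure-preserving actions are drawn in \cite{DM}.

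The proof in \cite{DM} begins with the subgroup $F_{n,r}'$. Weak limits of asymptotically central sequences show that an indecomposable character is multiplicative on elements with separated supports. This yields elements of small support and small character value, and from them almost orthogonal conjugates of a given element. An estimate then forces the character to vanish. A second argument, which decomposes the restriction of a representation to $F_{n,r}'$, passes to the whole group. The later papers known to us, such as \cite{GT} and \cite{AD}, rely on these results rather than reprove them.

Our proof needs none of these steps. To a set $S\subset G$ we attach the shortest operator $m(S)$ in the closed convex hull of $\pi(S)$. This operator is unchanged when $S$ is conjugated into itself. Applying this to a set of commutators $hgh^{-1}g^{-1}$, we find that if $g\neq e$ has non-zero trace, then the commutator subgroup of the group of elements supported in some interval fixes a non-zero vector. Applying it to that subgroup, we find that the subgroup fixes all vectors. Apart from basic facts on the trace of a finite factor, the only result we quote is the simplicity of $G'$, which is also used in \cite{DM}.

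Two ideas are taken from \cite{DM}: playing compression against the finiteness of the trace, and conjugating $g$ by elements supported in a set that $g$ moves off itself. Shortest elements of convex hulls are a standard tool in operator algebras and go back to the ergodic theorem of Alaoglu and Birkhoff \cite{AB}. Vectors fixed by local subgroups are used to study characters in, for example, \cite{DM26}. Proposition \ref{PropositionFixedVector} is an analogue for traces of the classical double commutator lemma for normal subgroups; a version of that lemma for invariant random subgroups was proved by Zheng \cite{Zheng}.

Section \ref{SectionGeneralTheory} contains the argument for an abstract group of transformations. In Section \ref{Applications} we check its hypotheses for the Higman-Thompson groups, which proves the Theorem, and then for full groups of irreducible shifts of finite type.

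\section{General Theory}\label{SectionGeneralTheory}

In this section $G$ is a group of bijections of a set $X$, and $\pi$ is a {\it finite factor representation} of $G$. That is, $\pi$ is unitary and the von Neumann algebra $\mathcal M$ generated by $\pi(G)$ is finite and has center $\mathbb C\,\id$. Such an algebra has a faithful tracial state $\tr$ that is weakly continuous on the unit ball \cite[Chapter V]{Tak}. Put $\|x\|_2=\tr(x^*x)^{1/2}$.

We call $\pi$ {\it regular} if $\tr(\pi(g))=0$ for all $g\neq e$. In that case the operators $\pi(g)$ form an orthonormal basis of $L^2(\mathcal M,\tr)$, so the action of $\mathcal M$ on this space is a quasi-equivalence between $\pi$ and the left regular representation.

\begin{definition}
For a non-empty set $S\subset G$, let $K(S)$ be the closure of the convex hull of $\pi(S)$ in the weak operator topology. Denote by $m(S)$ the element of $K(S)$ with the least norm $\|\cdot\|_2$.
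\end{definition}

The minimum is attained because $K(S)$ is weakly compact and the norm $\|x\|_2=\sup\{|\tr(ax)|:a\in\mathcal M,\ \|a\|_2\leq 1\}$ is lower semicontinuous on it. The minimizer is unique by the parallelogram law. Note that a weakly continuous affine equation that holds on $\pi(S)$ also holds for $m(S)$.

\begin{lemma}\label{LemmaShortest}
{\rm (a)} $m(aSb)=\pi(a)m(S)\pi(b)$ for all $a,b\in G$.

{\rm (b)} If $sTs^{-1}\subset S\subset T$ for some $s\in G$, then $m(S)=m(T)$.
\end{lemma}
\begin{proof}
The map $x\mapsto\pi(a)x\pi(b)$ preserves $\|\cdot\|_2$ and carries $K(S)$ onto $K(aSb)$, which gives (a). In (b), we have $m(S)\in K(T)$ and $\|m(S)\|_2\leq\|m(sTs^{-1})\|_2=\|m(T)\|_2$. By uniqueness, $m(S)=m(T)$.
\end{proof}

For $A\subset X$, let $G(A)$ be the subgroup of elements of $G$ that fix every point outside $A$. Then $sG(A)s^{-1}=G(s(A))$, and $G(A)$ commutes with $G(B)$ when $A\cap B=\varnothing$. The following is a variant of the notion of compressible action from \cite{DM}.

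\begin{definition}\label{DefinitionCompressing}
A family $\mathfrak U$ of subsets of $X$ is {\it compressing} for $G$ if
\begin{itemize}
\item[(i)] given $U_1,U_2\in\mathfrak U$, some element of $G$ maps $U_1$ into $U_2$;
\item[(ii)] given $U\in\mathfrak U$ and $s\in G$, there are $U_1,U_2\in\mathfrak U$ with $U_1\subset U$ and $U_1\cup s(U_1)\subset U_2$;
\item[(iii)] given $g\in G\setminus\{e\}$, there are a set $W$ disjoint from $g(W)$, an element $t\in G(W)$, and $U,V\in\mathfrak U$ such that $t(U)\subset U\subset W$ and $V\subset U\setminus t(U)$.
\end{itemize}
\end{definition}

In the next two propositions $\mathfrak U$ is a compressing family for $G$.

\begin{proposition}\label{PropositionFixedVector}
If $\pi$ is not regular, then $\pi(G(V)')$ fixes a non-zero vector for some $V\in\mathfrak U$.
\end{proposition}
\begin{proof}
Take $g\neq e$ with $\tr(\pi(g))\neq 0$, and take $W,t,U,V$ as in (iii). For $h\in G(W)$ write $\bar h=ghg^{-1}$. This element lies in $G(g(W))$, so it commutes with $G(W)$. For $A\subset W$ set
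$$S(A)=\{h\bar h^{-1}:h\in G(A)\},\qquad\text{and let}\quad y=m(S(U)).$$
Since $h\bar h^{-1}g=hgh^{-1}$, the equation $\tr(x\pi(g))=\tr(\pi(g))$ holds for all $x\in\pi(S(U))$, and hence for $x=y$. Thus $y\neq 0$.

Conjugation by $t\bar t$ sends $h\bar h^{-1}$ to $h_1\bar h_1^{-1}$, where $h_1=tht^{-1}$. So it carries $S(U)$ onto its subset $S(t(U))$, and Lemma \ref{LemmaShortest}(b) gives $y=m(S(t(U)))$.

Let $k\in G(V)$. Since $kS(U)\bar k^{-1}=S(U)$, Lemma \ref{LemmaShortest}(a) gives $\pi(k)y=y\pi(\bar k)$. Since $g(V)$ is disjoint from $t(U)\cup gt(U)$, the element $\bar k$ commutes with $S(t(U))$, so $\pi(\bar k)$ commutes with $y$. Therefore
$$\pi(k)y=\pi(\bar k)y\qquad\text{for all }k\in G(V).$$
For $k,l\in G(V)$, we apply this identity to $l$, $k$, and $lk$ in turn:
$$\pi(kl)y=\pi(k\bar l)y=\pi(\bar lk)y=\pi(\bar l\bar k)y=\pi(lk)y.$$
Hence $\pi(k^{-1}l^{-1}kl)y=y$, and $\pi(G(V)')$ fixes every vector in the range of $y$.
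\end{proof}

\begin{proposition}\label{PropositionKernel}
If $U\in\mathfrak U$ and $\pi(G(U)')$ fixes a non-zero vector, then $G(U)'\subset\ker\pi$.
\end{proposition}
\begin{proof}
Put $z(A)=m(G(A)')$. Suppose that $A\subset B$, where $B\in\mathfrak U$ and $A$ is a $G$-translate of a member of $\mathfrak U$. By (i), some element of $G$ maps $B$ into $A$, so $z(A)=z(B)$ by Lemma \ref{LemmaShortest}(b). Given $s\in G$, take $U_1,U_2$ as in (ii). Then
$$z(U)=z(U_1)=z(U_2)=z(s(U_1))=\pi(s)z(U_1)\pi(s)^{-1}=\pi(s)z(U)\pi(s)^{-1}.$$
Thus $z(U)$ is central in $\mathcal M$, and hence scalar. It fixes the given non-zero vector, so $z(U)=\id$. For $k\in G(U)'$, Lemma \ref{LemmaShortest}(a) gives $\pi(k)z(U)=z(U)$, that is, $\pi(k)=\id$.
\end{proof}

\begin{theorem}\label{TheoremGeneral}
Suppose that $G'$ is simple and that $G$ has a compressing family $\mathfrak U$ with $G(V)$ non-abelian for all $V\in\mathfrak U$. Then every finite factor representation $\pi$ of $G$ is regular or has the form $\pi(g)=\rho(gG')\,\id$ for a homomorphism $\rho:G/G'\to\mathbb T$.
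\end{theorem}
\begin{proof}
If $\pi$ is not regular, the two propositions show that $G'\cap\ker\pi$ contains a non-trivial group $G(V)'$. By simplicity, $G'\subset\ker\pi$. Then the factor $\mathcal M$ is commutative, so $\mathcal M=\mathbb C\,\id$.
\end{proof}

\section{Applications}\label{Applications}

We now exhibit compressing families for two classes of groups.

\subsection{The Higman-Thompson groups}

\begin{definition}
Let $n\geq 2$ and $r\geq 1$ be integers. The group $G_{n,r}$ consists of the right continuous piecewise linear bijections of $X=[0,r)$ that preserve $X\cap\mathbb Z[1/n]$, have slopes in $\{n^j:j\in\mathbb Z\}$, and have finitely many break points, all in $\mathbb Z[1/n]$. Its continuous elements form the subgroup $F_{n,r}$.
\end{definition}

The commutator subgroups $F_{n,r}'$ and $G_{n,r}'$ are simple; see \cite[Section 4]{Brown} and \cite{Higman}.

For $0\leq a<b\leq r$ in $\mathbb Z[1/n]$, pick $\delta=n^{-j}$ with $(n+1)\delta<b-a$. Let $f_{a,b}$ be the identity outside $(a,b)$, and on $[a,b]$ let it interpolate linearly between
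$$a\mapsto a,\qquad a+\delta\mapsto a+n\delta,\qquad b-n\delta\mapsto b-\delta,\qquad b\mapsto b.$$
The three slopes are $n$, $1$, $1/n$. So $f_{a,b}\in F_{n,r}$, and $f_{a,b}(x)>x$ for all $x\in(a,b)$.

\begin{lemma}\label{LemmaIntervals}
Let $G$ be $F_{n,r}$ or $G_{n,r}$. The family $\mathfrak U=\{(a,b):0<a<b<r\}$ is compressing for $G$, and $G(V)$ is non-abelian for all $V\in\mathfrak U$.
\end{lemma}
\begin{proof}
(i) Pick $p\in U_2\cap\mathbb Z[1/n]$. Under iteration of the increasing map $f_{0,p}f_{p,r}^{-1}$, every point of $(0,r)$ tends to $p$. So a high power of this map sends $U_1$ into $U_2$.

(ii) The map $s$ is affine on some open interval $I\subset U$. Take $U_1\in\mathfrak U$ with closure in $I$. Then $U_1\cup s(U_1)$ has compact closure in $(0,r)$, so it lies in some $U_2\in\mathfrak U$.

(iii) Being right continuous and different from $e$, the map $g$ moves some point of $(0,r)$ at which it is continuous. A small interval $W\in\mathfrak U$ around this point is disjoint from $g(W)$. Pick $a<c<b$ in $W\cap\mathbb Z[1/n]$, and set $t=f_{a,b}$, $U=(c,b)$, and $V=(c,t(c))$.

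Finally, let $V\in\mathfrak U$ be arbitrary and pick $a<c<b$ in $V\cap\mathbb Z[1/n]$. The elements $f_{a,b}$ and $f_{c,b}$ of $G(V)$ do not commute, since the first does not preserve the set $(c,b)$ of points moved by the second.
\end{proof}

Lemma \ref{LemmaIntervals} and Theorem \ref{TheoremGeneral} prove the Theorem stated in the Introduction. The rest of the paper records two further results of \cite{DM} that follow in the same way.

\begin{remark}
The lemma holds for every group $G$ with $F_{n,r}'\subset G\subset G_{n,r}$. Indeed, let $f\in F_{n,r}$ be the identity outside an interval $I$ with closure in $(a,b)$, where $a,b\in[0,r]\cap\mathbb Z[1/n]$. A high power $k$ of $f_{a,b}$ moves $I$ off itself. Then $fkf^{-1}k^{-1}\in F_{n,r}'$ agrees with $f$ on $I$ and is the identity outside $(a,b)$. Each element constructed in the proof can be replaced by such a commutator, once $0$ and $r$ in (i) are replaced by nearby points of $(0,r)\cap\mathbb Z[1/n]$. In particular, a finite factor representation of $F_{n,r}'$ or $G_{n,r}'$ is regular or trivial.
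\end{remark}

\subsection{Full groups of irreducible shifts of finite type}

Consider a finite directed graph whose adjacency matrix is irreducible and not a permutation matrix. Its one-sided infinite paths form a Cantor set $X$. Two finite paths $\alpha,\beta$ ending at the same vertex define a {\it prefix replacement} $\alpha x\mapsto\beta x$ between the corresponding cylinder sets. The {\it full group} $G=[[X]]$ consists of the homeomorphisms of $X$ that are locally prefix replacements. Its commutator subgroup is simple \cite[Theorem 4.16 and Lemma 6.1]{Matui}.

\begin{corollary}
Every finite factor representation of $[[X]]$ is regular or scalar.
\end{corollary}
\begin{proof}
Let $\mathfrak U$ consist of the non-empty proper clopen subsets of $X$. For disjoint $A,B\in\mathfrak U$ there is $\sigma_{A,B}\in G(A\cup B)$ with $\sigma_{A,B}(A)\subsetneq B$. To construct it, cut $A$ into $j$ cylinders and choose $j+1$ disjoint cylinders in $B$. By irreducibility, the first $j$ of these can be shrunk so that prefix replacements exchange them with the pieces of $A$.

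For (i), take disjoint members $C\subset X\setminus U_1$ and $D\subset U_2$ of $\mathfrak U$, and use $\sigma_{C,D}\sigma_{U_1,C}$. For (ii), take $U_1\subset U$ so small that $U_2=U_1\cup s(U_1)$ is not all of $X$. For (iii), take $W\in\mathfrak U$ disjoint from $g(W)$, split it as $U\sqcup C$ with $U,C\in\mathfrak U$, and set $t=\sigma_{C,U}\sigma_{U,C}$ and $V=U\setminus t(U)$. Finally, every member of $\mathfrak U$ contains pairwise disjoint $A,B,C\in\mathfrak U$, and $\sigma_{A,B}$ does not commute with $\sigma_{A,C}$. So Theorem \ref{TheoremGeneral} applies.
\end{proof}

\end{document}
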